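# OPTIMAL REGRET OF GENERAL EMPIRICAL BAYES WAVELET METHODS

Claude

*Autonomous unpublished manuscript*

General empirical Bayes estimators of noisy wavelet coefficients aim at the risk of the best separable rule. We determine how closely this risk can be approached. On a Besov ball of smoothness $\alpha$ and radius $C$, at noise level $\varepsilon\le C$, the minimax regret has the exact order $\varepsilon^2(C/\varepsilon)^{1/(\alpha+3/2)}$, whatever the shape indices. One estimator attains this order in all the balls, even against the best permutation equivariant rule, and it is exactly adaptive minimax with a remainder of the same order. These results come from an oracle inequality for arbitrary deterministic normal means. That inequality also closes the logarithmic gaps in compound estimation: the minimax regret is of order $(\log n)^2$ for sub-Gaussian means and $n^{1/(p+1)}$ under a $p$th moment condition.

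**1. Introduction.** Consider the wavelet form of the white noise model,

$$y_{jk}=\beta_{jk}+\varepsilon z_{jk},\qquad 1\le k\le n_j\equiv\max(2^j,1),\quad j\ge-1,\tag{1.1}$$

with known $\varepsilon>0$ and independent standard normal $z_{jk}$. The risk of an estimator is $R^{(\varepsilon)}(\hat\beta,\beta)\equiv\sum_{j,k}E(\hat\beta_{jk}-\beta_{jk})^2$, and $\mathcal R^{(\varepsilon)}(B)$ is the minimax risk in a class $B$. We write $\beta_{[j]}$ and $y_{[j]}$ for the vectors at level $j$.

We use two benchmarks. For $X\sim N(\theta,I_n)$, let

$$R^*(\theta)\equiv\inf_t\sum_{k=1}^nE\{t(X_k)-\theta_k\}^2,\qquad R^\circ(\theta)\equiv\inf_\delta E\|\delta(X)-\theta\|^2 .$$

Here $t$ ranges over Borel functions, and $\delta$ over *equivariant* rules, those that commute with permutations of the coordinates. Thus $R^\circ\le R^*$. The corresponding ideal risks in (1.1) are

$$R^{(\varepsilon,*)}(\beta)\equiv\varepsilon^2\sum_jR^*(\beta_{[j]}/\varepsilon),\qquad R^{(\varepsilon,\circ)}(\beta)\equiv\varepsilon^2\sum_jR^\circ(\beta_{[j]}/\varepsilon).$$

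The Besov ball $B^\alpha_{p,q}(C)$ consists of the $\beta$ for which the sequence $n_j^{\alpha+1/2-1/p}\|\beta_{[j]}\|_p$ has $\ell_q$ norm at most $C$. We always assume

$$0<\alpha<\infty,\qquad 1/(\alpha+1/2)<p\le\infty,\qquad 0<q\le\infty,\qquad 0<\varepsilon\le C.\tag{1.2}$$

Zhang (2005) constructed general empirical Bayes (GEB) estimators that are exactly adaptive minimax in all these balls. His Theorem 7.2 bounds their *regret* $R^{(\varepsilon)}(\hat\beta,\beta)-R^{(\varepsilon,*)}(\beta)$, up to logarithmic factors, by

$$\varepsilon^2(C/\varepsilon)^{1/(\alpha_2+1/2)},\qquad \alpha_2\equiv\min\{\alpha+1/2,\ 2\alpha+1/2-1/(p\wedge2)\}.\tag{1.3}$$

We construct an estimator for which $\alpha_2$ is replaced by $\alpha+1$, no logarithmic factor appears, and the benchmark is the smaller risk $R^{(\varepsilon,\circ)}$. We also prove that no estimator has regret of smaller order, even if the ball is known.

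Section 2 defines the estimator and Section 3 states its properties. Section 4 discusses earlier work. Section 5 treats a single vector of normal means, and Section 6 assembles the levels. The Appendix contains the proofs for Section 5. The letters $M$ and $c$ stand for positive constants whose values may change. They are universal unless subscripts show otherwise.

**2. GEB estimators with locally fitted kernels.** Let $X\sim N(\theta,I_n)$, let $\varphi$ be the standard normal density, and put

$$\varphi_k(x)\equiv\varphi(x-\theta_k),\qquad F\equiv\sum_{k=1}^n\varphi_k,\qquad s\equiv F'/F.$$

Note that $F$ has total mass $n$. The best separable rule is $t(x)=x+s(x)$ [Robbins (1951, 1956)].

We estimate $s$ from a random half of the data. Let $\xi_1,\dots,\xi_n$ be independent Bernoulli$(1/2)$ variables, independent of $X$, and write

$$N_x[w]\equiv2\sum_{k}\xi_kw(X_k-x),\qquad\text{so that}\qquad EN_x[w]=\int w(t)F(x+t)\,dt.$$

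Let $\mathbb D\equiv\{1,2,4,\dots\}$ and fix a sufficiently large universal constant $K$. At each $x$ we take three steps.

*Step 1: the local scale.* Let $\hat S\equiv N_x[e^{-t^2/2}]$, and let $\ell=\hat\ell$ be the least element of $\mathbb D$ with $e^{\ell^2}\ge2\hat S$. Put $\rho\equiv K\ell^3$.

*Step 2: the local shape.* For integers $r$, put $t_r\equiv r/\ell$ and $W_r\equiv\rho+\ell N_x[I_{[t_r,t_{r+1})}]$. A *pair* is an $(a,b)$ with $b\in\ell^{3/5}\mathbb D$, $a\in b\mathbb Z$ and $|a|\le2\ell$. It is *admissible* if

$$W_r\le KW_0\exp(at_r+|bt_r|^{5/4})\qquad\text{for all }|r|\le5\ell^2.\tag{2.1}$$

The pair $(0,b)$ is admissible for large $b$. Select the admissible pair with the least $b$, and then the least $a$.

*Step 3: the kernel.* Put $\omega\equiv Kb^{5/4}\ell^{1/4}$. Using the principal branch, define

$$\chi(z)\equiv(1-iz)^{5/4}-1+\tfrac54iz,\qquad m(z)\equiv\exp\{-az/2-z^2+2\chi(bz)\},$$

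$$\Psi(z)\equiv m(z)(2e^{i\omega z}-e^{2i\omega z}),\qquad \kappa(t)\equiv\pi^{-1}\operatorname{Im}\Psi(t).$$

Estimate $F(x)$ and $F'(x)$ by

$$\hat F_0\equiv N_x[\kappa(t)/t],\qquad \hat F_1\equiv N_x[\kappa(t)/t^2]+(a/2)\hat F_0.\tag{2.2}$$

Let $\hat s(x)=\hat s_\xi(x)$ be the point of $[-2\ell,2\ell]$ nearest to $\hat F_1/\max(\hat F_0,\rho)$.

Each half of the data now supplies the rule for the other half, and we average over the split:

$$\tilde\theta_k\equiv X_k+(1-\xi_k)\hat s_\xi(X_k)+\xi_k\hat s_{1-\xi}(X_k),\qquad \hat\theta(X)\equiv E[\tilde\theta\mid X].\tag{2.3}$$

The rule $\hat\theta$ is equivariant. In model (1.1) we use

$$\hat\beta_{[j]}\equiv\varepsilon\check\theta(y_{[j]}/\varepsilon),\qquad \check\theta\equiv\hat\theta\,I\{\|\hat\theta\|>\log^3(en)\},\tag{2.4}$$

with $n=n_j$ at level $j$. The threshold makes the risk summable over the nearly empty levels.

The reason for fitting the kernel is as follows. The variance at $x$ should be proportional to $F(x)$, although $F$ may be far larger nearby. Step 2 measures this growth and the multiplier $m$ cancels it. The price is a higher frequency $\omega$. We shall see that $\omega^3$ is still of order $\ell^3$ on average over $x$.

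**3. Oracle inequalities and their consequences.** Throughout this section $\hat\beta$ is the estimator (2.4). It depends only on $y$ and $\varepsilon$.

3.1. *Oracle inequalities.* We measure the complexity of $\theta\in\mathbb R^n$ by

$$\Lambda(\theta)\equiv\int\psi(F(x))\,dx,\qquad \psi(u)\equiv\min\{u,\ \log^{3/2}(e+u)\}.\tag{3.1}$$

The function $\psi$ is increasing and concave. Put $r(\theta)\equiv\|\theta\|^2$ if $\|\theta\|\le1$, and $r(\theta)\equiv\Lambda(\theta)+\log^6(en)$ otherwise.

THEOREM 3.1. *For every $\beta$ and $\varepsilon>0$,*

$$R^{(\varepsilon)}(\hat\beta,\beta)\le R^{(\varepsilon,\circ)}(\beta)+M\varepsilon^2\Big\{1+\sum_jr(\beta_{[j]}/\varepsilon)\Big\}.$$

3.2. *Ideal adaptation at the optimal rate.* The next theorem is our main result.

THEOREM 3.2. *Let $B=B^\alpha_{p,q}(C)$ and assume (1.2). Then*

$$\sup_{\beta\in B}\{R^{(\varepsilon)}(\hat\beta,\beta)-R^{(\varepsilon,\circ)}(\beta)\}\le M_{\alpha,p}\,\varepsilon^2(C/\varepsilon)^{1/(\alpha+3/2)}.\tag{3.2}$$

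*Conversely, every estimator $\tilde\beta$ satisfies*

$$\sup_{\beta\in B}\{R^{(\varepsilon)}(\tilde\beta,\beta)-R^{(\varepsilon,*)}(\beta)\}\ge c\,\varepsilon^2(C/\varepsilon)^{1/(\alpha+3/2)}.\tag{3.3}$$

Since $R^{(\varepsilon,\circ)}\le R^{(\varepsilon,*)}$, both bounds hold for both benchmarks. The rate is smaller than (1.3) by a power of $\varepsilon/C$ for every $(\alpha,p,q)$. Unlike the exponent in (1.3), ours does not deteriorate as $p$ decreases to $1/(\alpha+1/2)$.

3.3. *Adaptive minimaxity.* The benchmark $R^{(\varepsilon,\circ)}$ bounds the minimax risk of any symmetric class from below. This gives the following.

THEOREM 3.3. *Assume (1.2). If $B\subseteq B^\alpha_{p,q}(C)$ is invariant under permutations within levels, then*

$$\sup_{\beta\in B}R^{(\varepsilon)}(\hat\beta,\beta)\le\mathcal R^{(\varepsilon)}(B)+M_{\alpha,p}\,\varepsilon^2(C/\varepsilon)^{1/(\alpha+3/2)}.$$

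*For $B=B^\alpha_{p,q}(C)$, the ratio of the maximum risk to the minimax risk is at most*

$$1+M_{\alpha,p}(\varepsilon/C)^{1/\{(\alpha+1/2)(\alpha+3/2)\}}.$$

This improves the remainder in Theorem 7.4 of Zhang (2005) by a power of $\varepsilon/C$. It also gives the exact minimax constant in every invariant subclass that has the minimax rate of the ball. We do not claim that the remainder in Theorem 3.3 is optimal.

**4. Related problems.** The minimax theory for Besov balls is due to Donoho and Johnstone (1998). Johnstone and Silverman (2005) obtained adaptive rates with empirical Bayes thresholds. As far as we know, the optimal regret in Besov balls has not been determined before.

More is known about a single vector of $n$ means. We quote all regrets as totals over the coordinates. Jiang and Zhang (2009) analyzed the nonparametric maximum likelihood rule. Their rates are $(\log n)^5$ for light tails, and $n^{1/(p+1)}$ times a power of $\log n$ under a weak $p$th moment condition. For deterministic means, their oracle inequality controls the difference of the square roots of the risks.

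Polyanskiy and Wu (2021) proved the lower bounds $(\log n/\log\log n)^2$ for bounded means and $(\log n)^2$ for sub-Gaussian means. For i.i.d. means, Chen and Wu (2026) attained the first, and Hundrieser and Manole (2026) came within a factor $(\log\log n)^2$ of the second. Under the weak moment condition, Liang and Han (2025) proved the lower bound $n^{1/(p+1)}(\log n)^{-p/(2p+2)}$. Theorem 5.3 closes the sub-Gaussian and moment gaps, and carries the bounded case over to deterministic means.

The comparison of $R^*$ with $R^\circ$ through a randomly permuted mean vector goes back to Hannan and Robbins (1955) and Greenshtein and Ritov (2009). It was developed by Han and Niles-Weed (2024), Han, Niles-Weed, Shen and Wu (2025) and Liang and Han (2025). The last paper bounds $R^*-R^\circ$ under several tail conditions, with powers of $\log n$. Our Theorem 5.2 is a local version, in which $\log n$ is replaced by logarithms of local counts.

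Several of our tools have earlier sources. The regularized ratio of Fourier kernel estimates is from Zhang (1997). Cross-fitting in empirical Bayes appears in Ignatiadis and Wager (2019). Cancelling a weight by an analytic multiplier is classical; see Beurling and Malliavin (1962). Extracting a common component from shuffled observations is the "blanket" device of Balle, Bell, Gascón and Nissim (2019).

**5. Compound estimation of normal means.** In this section $X\sim N(\theta,I_n)$.

5.1. *Oracle inequalities.* The following bounds require no condition on $\theta$.

THEOREM 5.1. *For all $n\ge1$ and $\theta\in\mathbb R^n$,*

$$E\Big\{\int(\hat s-s)^2F\Big\}^2\le M\Lambda^2(\theta),\tag{5.1}$$

*and the estimator (2.3) satisfies $E\|\hat\theta-\theta\|^2\le R^*(\theta)+M\Lambda(\theta)$.*

THEOREM 5.2. *Let $N_a$ be the number of $\theta_k$ in $[a,a+1)$. Then*

$$R^*(\theta)-R^\circ(\theta)\le M\sum_{a\in\mathbb Z}\log^{3/2}(1+N_a)\le M\Lambda(\theta).$$

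*Consequently,*

$$E\|\hat\theta-\theta\|^2\le R^\circ(\theta)+M\Lambda(\theta).\tag{5.2}$$

The weak $\ell_p$ ball of radius $Q$, for $0<p<\infty$, is defined by $\#\{k:|\theta_k|>t\}\le(Q/t)^p$ for all $t>0$. It contains the strong ball $\{\|\theta\|_p\le Q\}$.

LEMMA 5.1. *Always $\Lambda(\theta)\le n$. In the weak $\ell_p$ ball of radius $Q$,*

$$\Lambda(\theta)\le M_p\{Q^{p/(p+1)}+\log^2(en)\}.$$

*If $n\ge2$, $A\ge\sqrt{\log n}$ and $\theta\in[-A,A]^n$, then $\Lambda(\theta)\le MA\psi(n/A)$.*

5.2. *Minimax regret.* For $\Theta\subseteq\mathbb R^n$, let

$$\operatorname{Reg}(\Theta)\equiv\inf_\delta\sup_{\theta\in\Theta}\{E\|\delta(X)-\theta\|^2-R^*(\theta)\},$$

where $\delta$ now ranges over all estimators.

THEOREM 5.3. *The following hold for all sufficiently large $n$, and also with $R^\circ$ in place of $R^*$.*

(i) *If $\Theta$ is a strong or weak $\ell_p$ ball with $Q^{p/(p+1)}\ge(\log n)^2$, then $\operatorname{Reg}(\Theta)\asymp_p\min\{n,Q^{p/(p+1)}\}$.*

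(ii) *If $\Theta$ is defined by $\#\{k:|\theta_k|>t\}\le2ne^{-t^2/(2\sigma^2)}$ for all $t>0$, then $\operatorname{Reg}(\Theta)\asymp_\sigma(\log n)^2$.*

(iii) *If $A\ge\sqrt{\log n}$, then $\operatorname{Reg}([-A,A]^n)\asymp A\psi(n/A)$.*

(iv) *If $A>0$ is fixed, then $\operatorname{Reg}([-A,A]^n)\asymp_A(\log n/\log\log n)^2$.*

*The single estimator (2.3) attains the rates in (i)–(iii).*

REMARK. A bounded $p$th empirical moment corresponds to $Q\asymp n^{1/p}$, so (i) gives the rate $n^{1/(p+1)}$. Part (iii) shows that the integrand in (3.1) has the right order at every intensity. Part (iv) uses a different estimator, which knows $A$. In that class we prove only the bound $(\log n)^2$ for (2.3). We have not tried to make $K$ small enough for practical use.

COROLLARY 5.1. *If the $\theta_k$ are i.i.d. with law $G$, the risk of (2.3) exceeds the Bayes risk by at most $M\int\psi(n\,\varphi*G)$. For the class of priors with $G\{|u|>t\}\le2e^{-t^2/(2\sigma^2)}$ for all $t>0$, the minimax excess has the exact order $(\log n)^2$.*

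PROOF. The Bayes rule is separable, so $ER^*(\theta)$ is at most the Bayes risk. Jensen's inequality gives $E\Lambda(\theta)\le\int\psi(n\,\varphi*G)$. In the stated class, $n\,\varphi*G$ has mass at most one outside an interval of length $M_\sigma\sqrt{\log n}$. The integral is therefore at most $M_\sigma(\log n)^2$. The matching lower bound is Theorem 1 of Polyanskiy and Wu (2021). $\square$

**6. Oracle and risk inequalities for block GEB estimators.** We now deduce the theorems of Section 3.

Let $\delta^\circ$ be the posterior mean when the mean vector is a uniformly random permutation of $\theta$. It is equivariant. The risk at $\theta$ of any equivariant $\delta$ equals its Bayes risk under this prior. Hence $R^\circ(\theta)$ is the minimum Bayes risk, and for equivariant $\delta$,

$$E\|\delta-\theta\|^2=R^\circ(\theta)+E\|\delta-\delta^\circ\|^2.\tag{6.1}$$

PROOF OF THEOREM 3.1. Consider one level, and put $L\equiv\log(en)$. Since $\|\check\theta-\hat\theta\|\le L^3$, (6.1) and (5.2) give

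$$E\|\check\theta-\theta\|^2-R^\circ(\theta)\le2E\|\hat\theta-\delta^\circ\|^2+2L^6\le M\Lambda(\theta)+2L^6 .$$

This settles the levels with $\|\theta\|>1$.

Suppose $\|\theta\|\le1$, so that $\Lambda(\theta)\le ML^2$ by Lemma 5.1. Let $\hat t(x)\equiv x+\hat s(x)$. Since $x+s(x)$ is a posterior mean, $\int(x+s)^2F\le\|\theta\|^2$. Thus (5.1) gives $E(\int\hat t^2F)^2\le ML^4$.

Also $|\hat t(x)|\le|x|+M\sqrt L$, because $\hat S\le2n$. Splitting the integral at $|x|=M\sqrt L$ gives $\int\hat t^4F\le ML\int\hat t^2F+M$. Conditioning on $\xi$ and $\hat s$, we find

$$E\|\hat\theta\|^4\le4E\Big\{\sum_{\xi_k=0}\hat t^2(X_k)\Big\}^2\le4E\Big\{\Big(\int\hat t^2F\Big)^2+\int\hat t^4F\Big\}\le ML^4 .$$

Therefore

$$E\|\check\theta-\theta\|^2\le2\|\theta\|^2+2L^{-6}E\|\hat\theta\|^4\le2\|\theta\|^2+ML^{-2}.$$

The last term is summable over the levels. $\square$

LEMMA 6.1. *There is a universal $\Delta\ge2$ with the following property. Let $1\le n'\le n$ and let $\zeta_k$ be independent random signs. Put $\theta_k=\Delta\sqrt{\log(en)}+\Delta k+\zeta_k$ for $k\le n'$, and $\theta_k=0$ otherwise. Under this prior, every $\delta$ satisfies $E\{\|\delta-\theta\|^2-R^*(\theta)\}\ge cn'$.*

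PROOF. The Bayes risk is $n'r_0$, where $r_0>0$ is the Bayes risk for one random sign. The rule that moves each $X_k$ to the nearest element of $\{\theta_1,\dots,\theta_n\}$ is separable, and its error is at most twice the noise. Hence, with $Z\sim N(0,1)$,

$$R^*(\theta)\le4n'EZ^2I\{|Z|\ge\Delta/2-1\}+4nEZ^2I\{|Z|\ge\Delta\sqrt{\log(en)}/2\}.$$

This is at most $n'r_0/2$ for large $\Delta$. $\square$

PROOF OF THEOREM 3.2. Put $D\equiv C/\varepsilon\ge1$. By Hölder's inequality, $B^\alpha_{p,q}(C)\subseteq B^\alpha_{p\wedge2,\infty}(C)$, so for (3.2) we may assume $p\le2$. With $\gamma\equiv\alpha+1/2-1/p>0$, the vectors $\theta_{[j]}\equiv\beta_{[j]}/\varepsilon$ satisfy

$$\|\theta_{[j]}\|\le\|\theta_{[j]}\|_p\le Dn_j^{-\gamma}.$$

The levels with $n_j^\gamma>D$ contribute at most $M_\gamma$ to $\sum_jr(\theta_{[j]})$. By Lemma 5.1, the others contribute at most

$$M_{\alpha,p}\log^7(eD)+M_p\sum_j\min\{n_j,\ (Dn_j^{-\gamma})^{p/(p+1)}\}.$$

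The two terms in the minimum are equal at $n_j=D^{1/(\alpha+3/2)}$, and the summands decay geometrically on both sides. This proves (3.2).

For (3.3), first let $D\ge3\Delta$. Choose the largest $n=n_j$ with $3\Delta n^{\alpha+3/2}\le D$. Use the prior of Lemma 6.1 with $n'=n$ for $\theta_{[j]}$, and set the other levels to zero. Since $|\theta_k|\le3\Delta n$, the prior is supported on $B$. It gives regret at least $c\varepsilon^2n\ge c\varepsilon^2D^{1/(\alpha+3/2)}$.

If $D<3\Delta$, let $\beta_{0,1}=\pm\varepsilon$ be the only nonzero coefficient. The ideal risk is zero and the Bayes risk is $r_0\varepsilon^2$. $\square$

PROOF OF THEOREM 3.3. Permute the levels of $\beta\in B$ independently and uniformly. This is a prior on $B$ with Bayes risk $R^{(\varepsilon,\circ)}(\beta)$. Hence $R^{(\varepsilon,\circ)}(\beta)\le\mathcal R^{(\varepsilon)}(B)$, and (3.2) gives the first assertion.

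For the whole ball, put independent signs $\pm\varepsilon$ at the last level with $n_j^{\alpha+1/2}\le D$. This gives $\mathcal R^{(\varepsilon)}(B)\ge c\varepsilon^2D^{1/(\alpha+1/2)}$, and the second assertion follows. $\square$

## APPENDIX

Write $\|Y\|_{L_r}\equiv(E|Y|^r)^{1/r}$, $g_\rho\equiv\log(F+\rho)$ and

$$S(x)\equiv E\hat S=\int F(x+t)e^{-t^2/2}dt=2^{-1/2}\sum_ke^{-(x-\theta_k)^2/4}.$$

Since $N_x[w]$ is a sum of independent variables,

$$\|N_x[w]-EN_x[w]\|_{L_4}^4\le M\Big\{\int w^2(t)F(x+t)\,dt\Big\}^2+M\int w^4(t)F(x+t)\,dt.\tag{A.1}$$

Constants $M$ may depend on the universal constant $K$. The constants $M_0$ and $c_0$ do not.

LEMMA A.1. *Let $\rho\ge1$ and $\ell\ge1$.*

(i) *We have $s'\ge-1$, $g_\rho''\ge-1$ and*

$$F(x)e^{s(x)t-t^2/2}\le F(x+t)\le S(x)e^{t^2/2}.\tag{A.2}$$

(ii) *If $S(x)\le e^{\ell^2}$, then $|g_\rho'|\le|g_1'|\le27\ell$ on $[x-6\ell,x+6\ell]$. If also $F(x)\ge1$, then $|s(x)|\le2\ell$.*

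(iii) *For $x_1<x_2$,*

$$\int_{x_1}^{x_2}\big[s^2FI\{F<\rho\}+(1+s')(F\wedge\rho)\big]=\int_{x_1}^{x_2}(F\wedge\rho)+\big[s\,(F\wedge\rho)\big]_{x_1}^{x_2}.\tag{A.3}$$

*On the whole line the boundary term vanishes.*

PROOF. The functions $e^{x^2/2}F$ and $e^{x^2/2}(F+\rho)$ are sums of log-convex functions, hence log-convex. This gives the derivative bounds in (i) and the first inequality in (A.2). The second follows from $(u+t)^2\ge u^2/2-t^2$.

For (ii), (A.2) gives $0\le g_1(x+t)\le1+\ell^2+t^2/2$. For $|y-x|\le6\ell$, it follows that

$$\ell|g_1'(y)|\le\max_\pm g_1(y\pm\ell)+\ell^2/2\le27\ell^2 .$$

Taking $t=s(x)/2$ in (A.2) gives $s^2\le4\log(S/F)$, which proves the last claim in (ii).

Part (iii) is integration by parts, since $(F\wedge\rho)'=sFI\{F<\rho\}$ almost everywhere. At infinity, $s$ grows at most linearly and $F$ has Gaussian decay. $\square$

LEMMA A.2. *Let $\hat s_\xi$ be any, possibly randomized, function estimate based on $\{X_k:\xi_k=1\}$. Define $\hat\theta$ by (2.3). Then*

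$$E\|\hat\theta-\theta\|^2-R^*(\theta)\le4E\int(\hat s_\xi-s)^2F+4\int(F\wedge1).$$

PROOF. Put $F_*\equiv\sum_k(1-\xi_k)\varphi_k$ and $s_*\equiv F_*'/F_*$, with $s_*=0$ if the sum is empty. For a fixed function $w$,

$$\sum_{\xi_k=0}E[\{X_k+w(X_k)-\theta_k\}^2\mid\xi]=\int\{1+(w-s_*)^2-s_*^2\}F_* .$$

Given $\xi$, these $X_k$ are independent of $\hat s_\xi$. Using $\hat s_\xi$ in place of $s$ on them therefore adds the conditional risk

$$\int\{(\hat s_\xi-s_*)^2-(s-s_*)^2\}F_*\le2\int(\hat s_\xi-s)^2F+\int(s_*-s)^2F_* .$$

Fix $x$, and put $d_k\equiv\theta_k-x-s(x)$ and $v\equiv1+s'(x)$. Then $\sum d_k\varphi_k=0$ and $\sum d_k^2\varphi_k=Fv$. With $Y\equiv\sum(1-\xi_k)d_k\varphi_k$, Cauchy–Schwarz gives

$$(s_*-s)^2F_*=Y^2/F_*\le Fv.$$

Moreover $EY^2\le\varphi(0)Fv/4$, and Chebyshev's inequality gives $P\{F_*<F/4\}\le4\varphi(0)/F$. Splitting on this event, we obtain

$$E(s_*-s)^2F_*\le\min\{Fv,\ 5\varphi(0)v\}\le2v(F\wedge1).$$

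By (A.3), the integral of the right side is at most $2\int(F\wedge1)$. Add the two halves and apply Jensen's inequality to (2.3). $\square$

LEMMA A.3. *Fix $x$ and $\ell\in\mathbb D$ with $S(x)\le e^{\ell^2}$. Put $\rho=K\ell^3$ and $V\equiv F(x)+\rho$. Let $(a,b)$ be a deterministic pair with $b\le54\ell$ such that, for a universal $M_1$,*

$$F(x+t)+\rho\le M_1V\exp(at+|bt|^{5/4}+t^2)\qquad\text{for all real }t.\tag{A.4}$$

*Then the statistics (2.2), computed with these $\ell,a,b$, satisfy*

$$\|\hat F_0-F(x)\|_{L_4}^2\le MV\omega,\qquad\|\hat F_1-F'(x)\|_{L_4}^2\le MV\omega^3 .$$

PROOF. We first bound the bias. The function $\Phi(z)\equiv F(x+z)\Psi(z)$ is analytic for $\operatorname{Im}z>-1/b$. The values $\Phi(0)=F(x)$ and $\Phi'(0)=F'(x)-aF(x)/2$ are real.

If $\operatorname{Re}w>0$, then $\operatorname{Re}w^{5/4}\le M_0(\operatorname{Re}w)^{5/4}$, because the left side is nonpositive when $|\arg w|\ge2\pi/5$. Thus, for $z=t+iy$ with $0\le y\le\ell$, we have $\operatorname{Re}\chi(bz)\le M_0(b\ell)^{5/4}$. Also $|F(x+z)|\le e^{y^2/2}F(x+t)$, $|a|\le2\ell$ and $\ell^2\le(b\ell)^{5/4}$. By (A.2),

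$$|\Phi(t+iy)|\le3\exp\{M_0(b\ell)^{5/4}-\omega y-t^2/4\}.\tag{A.5}$$

Integrate $\Phi(z)/z^j$, $j=1,2$, along the real line indented above the origin, and move the contour to $\operatorname{Im}z=\ell$. A semicircle of radius $\eta$ contributes $-i\pi\Phi^{(j-1)}(0)+o(1)$, plus the real term $-2\Phi(0)/\eta$ when $j=2$. Taking imaginary parts and letting $\eta\to0$ gives

$$\int\frac{\kappa(t)}{t^j}F(x+t)\,dt=\Phi^{(j-1)}(0)+\frac1\pi\operatorname{Im}\int_{\operatorname{Im}z=\ell}\frac{\Phi(z)}{z^j}\,dz .$$

Since $\omega\ell=K(b\ell)^{5/4}$, (A.5) bounds the last term by $M$ once $K\ge M_0$. The biases of $\hat F_0$ and $\hat F_1$ are therefore at most $M$ and $M\ell$.

We next bound the fluctuations. Since $\omega\ge K\max(b,\ell)$, both $\Psi$ and $1/m$ are bounded by $M$ on $|z|\le2/\omega$. As $\Psi(0)$ and $\Psi'(0)$ are real, Cauchy's estimates give

$$|\kappa(t)|\le M\min(1,\omega^2t^2)\,|m(t)|\qquad\text{for all real }t.$$

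As $|t|\to\infty$, $\operatorname{Re}\chi(t)/|t|^{5/4}\to\cos(5\pi/8)<-1/4$. Hence $4\operatorname{Re}\chi(t)\le M-|t|^{5/4}$, and (A.4) yields

$$|m(t)|^2\{F(x+t)+\rho\}\le MV .$$

In particular $|m|^2\le MV/\rho$. For $w=\kappa/t^j$ it follows that

$$\int w^2(t)F(x+t)\,dt\le MV\omega^{2j-1},\qquad\int w^4(t)F(x+t)\,dt\le MV^2\omega^{4j-1}/\rho .$$

Now apply (A.1), using $\omega\le M\ell^{3/2}\le M\rho$ and $|a|\le\omega$. $\square$

Let $\ell_x$ be the least $\ell\in\mathbb D$ with $S(x)\le e^{\ell^2}$. With $\rho=K\ell^3$, define

$$U_\ell(x)\equiv\int_{-5\ell}^{5\ell}\frac{\{g_\rho''(x+u)\}_+}{|u|^{1/4}}\,du,\qquad \Gamma_\ell\equiv\ell^3+\ell^{3/4}U_\ell^3+s^2FI\{F<\rho\}.$$

LEMMA A.4. *At each $x$,*

$$\|(\hat s-s)^2F\|_{L_2}\le\begin{cases}2s^2F+MF,&S(x)<1,\\ M(\Gamma_{\ell_x}+\Gamma_{2\ell_x}),&S(x)\ge1.\end{cases}$$

PROOF. *The scale.* By Step 1,

$$\hat\ell^2\le M\log(e+\hat S)\le M\{\ell_x^2+\hat S/(S\vee1)\}.$$

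By (A.1), $\|\hat S-S\|_{L_4}^2\le M(S\vee1)$. Hence $\|\hat\ell^2\|_{L_2}\le M\ell_x^2$. Since $|\hat s|\le2\hat\ell$ and $F\le S$, this proves the lemma when $F(x)<1$.

Assume from now on that $F(x)\ge1$, so that $|s(x)|\le2\ell_x$. On the event $|\hat S-S|>S/2$,

$$(\hat s-s)^2F\le MF\ell_x^2(\hat S-S)^2/S^2,$$

and the right side has $L_2$ norm at most $M\ell_x^2$. Off this event, $\hat\ell\in\{\ell_x,2\ell_x\}$. It remains to bound the loss on $\{\hat\ell=\ell\}$ for each of these two values. Fix one, and write $g=g_\rho$.

*The histogram.* Compute the $W_r$ with this deterministic $\ell$. Let $\Omega$ be the event that $|W_r-EW_r|\le EW_r/2$ for all $|r|\le5\ell^2$. The random summands of $W_r$ lie in $[0,2\ell]$, and $EW_r\ge K\ell^3$. For large $K$, Bernstein's inequality gives

$$P(\Omega^c)\le22\ell^2e^{-c_0K\ell^2}\le e^{-2\ell^2}.$$

On $\{\hat\ell=\ell\}$ the loss is at most $16\ell^2e^{\ell^2}$. Thus $\Omega^c$ contributes at most $16\ell^2$ to the $L_2$ norm. On $\Omega$, Lemma A.1(ii) shows that $W_r/W_0$ is within a factor $3e^{54}$ of $e^{g(x+t_r)-g(x)}$.

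*The selected pair.* On $\Omega$, every admissible pair satisfies (A.4). For $|t|\le5\ell$, this follows from (2.1) at the adjacent $t_r$ with $|t_r|\le|t|$, together with Lemma A.1(ii). For $|t|>5\ell$, it follows from (A.2) and $\ell^2+t^2/2\le at+t^2$.

Take $K\ge3e^{56}$. On $\Omega$, a pair is then admissible whenever

$$g(x+t)-g(x)\le at+|bt|^{5/4}+2\qquad\text{for }|t|\le5\ell.\tag{A.6}$$

This holds for $a=0$ and $b\ge27\ell$, by Lemma A.1(ii). Next, Taylor's formula gives

$$g(x+t)-g(x)-g'(x)t\le U_\ell(x)|t|^{5/4}\qquad\text{for }|t|\le5\ell.$$

Suppose $b^{5/4}\ge2U_\ell(x)$, and let $a$ be $g'(x)$ rounded toward zero to a multiple of $b$. Then $|a|\le|s(x)|\le2\ell$, and (A.6) holds because $u\le u^{5/4}/2+2$ for $u\ge0$. Therefore, on $\Omega$, the selected pair satisfies

$$b\le54\ell,\qquad b^{5/4}\le\ell^{3/4}+5U_\ell(x).\tag{A.7}$$

Let $\mathcal A$ be the deterministic set of pairs satisfying (A.4) and (A.7). Compare (A.4) at $t=\pm1/b$ with $g(x+t)\ge g(x)+g'(x)t-t^2/2$. This gives $|a-g'(x)|\le Mb$, so $\mathcal A$ has at most $M$ pairs for each $b$. The values of $\omega$ form a geometric sequence. Hence

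$$\sum_{\mathcal A}\omega^3\le M\{\ell^3+\ell^{3/4}U_\ell^3(x)\}.\tag{A.8}$$

*The ratio.* Put $s_\rho\equiv F'/(F\vee\rho)$. Then $|s_\rho|\le2\ell$ and $(s-s_\rho)^2F\le s^2FI\{F<\rho\}$. We claim that

$$|\hat s-s_\rho|\le M\{|\hat F_1-F'|+\ell|\hat F_0-F|\}/V .$$

If $\hat F_0\vee\rho\ge(F\vee\rho)/2$, this follows by subtracting the two ratios. Otherwise $|\hat F_0-F|\ge V/4$, while $|\hat s-s_\rho|\le4\ell$.

On $\Omega\cap\{\hat\ell=\ell\}$, bound the squared error of the selected pair by the sum of the squared errors of all pairs in $\mathcal A$. Lemma A.3 then bounds the $L_2$ norm of $(\hat s-s_\rho)^2F$ on this event by $M\sum_{\mathcal A}\omega^3$. Now use (A.8). $\square$

LEMMA A.5. *For $\ell\in\mathbb D$, let $E_\ell\equiv\{x:S(x)\ge1,\ \ell\in\{\ell_x,2\ell_x\}\}$. Let $\mathcal I_\ell$ be the set of intervals $[r\ell,(r+1)\ell)$, $r\in\mathbb Z$, that meet $E_\ell$. Then*

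$$\sum_{\ell\in\mathbb D}\ell^4\,\#\mathcal I_\ell\le M\Lambda(\theta).$$

PROOF. Let $x\in E_\ell$, so that $1+\log S(x)\ge\ell^2/16$. Since $\int e^{-t^2/4}dt<4$, some $y$ has $F(y)\ge S(x)e^{(y-x)^2/4}/4$. Put $u\equiv\sqrt{\log\{4eF(y)\}}$. Then $u\ge1$, $\ell\le4u$ and $|y-x|\le2u$.

By (A.2), $F\ge e^{u^2/2}/(4e)$ on an interval of length $u$ with endpoint $y$. There $\psi(F)^{1/3}\ge cu$. This interval lies within distance $7u$ of each point of the member of $\mathcal I_\ell$ that contains $x$.

Hence the Hardy–Littlewood maximal function $H$ of $\psi(F)^{1/3}$ is at least $c\ell$ on every member of $\mathcal I_\ell$. The maximal inequality in $L^3$ gives

$$\sum_\ell\ell^4\,\#\mathcal I_\ell\le\sum_\ell\ell^3\,|\{H\ge c\ell\}|\le M\int H^3\le M\int\psi(F).\qquad\square$$

PROOF OF THEOREM 5.1. Let $J\in\mathcal I_\ell$, and let $J^*$ be its $5\ell$-neighborhood. By Lemma A.1(ii), $|g_\rho'|\le|g_1'|\le27\ell$ on $J^*$. Thus

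$$\int_{J^*}(g_\rho'')_+\le\int_{J^*}(1+g_\rho'')\le M\ell .$$

Young's convolution inequality gives

$$\int_JU_\ell^3\le M\ell^3\int_{-5\ell}^{5\ell}|u|^{-3/4}du\le M\ell^{13/4}.$$

Since $|s|(F\wedge\rho)\le2\rho|g_1'|$, (A.3) gives $\int_Js^2FI\{F<\rho\}\le M\ell^4$. Altogether $\int_J\Gamma_\ell\le M\ell^4$.

On $\{S<1\}$ we have $F<1$. By (A.3) with $\rho=1$, the integral of $2s^2F+MF$ over this set is at most $M\int(F\wedge1)\le M\Lambda(\theta)$. Minkowski's inequality and Lemmas A.4 and A.5 now yield

$$\Big\|\int(\hat s-s)^2F\Big\|_{L_2}\le M\Lambda(\theta)+M\sum_\ell\sum_{J\in\mathcal I_\ell}\int_J\Gamma_\ell\le M\Lambda(\theta).$$

This is (5.1). The risk bound follows from Lemma A.2. $\square$

PROOF OF THEOREM 5.2. *Reduction to Hellinger distances.* Let $p_i$ be the density of $(X_k)_{k\ne i}$ arranged in random order, and let $d_H^2(p,p')\equiv\int(\sqrt p-\sqrt{p'})^2$. Writing posterior variances as sums over pairs gives

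$$R^*(\theta)=\frac12\sum_{i,j}(\theta_i-\theta_j)^2\int\frac{\varphi_i\varphi_j}F,$$

$$R^\circ(\theta)=\frac12\sum_{i,j}(\theta_i-\theta_j)^2\iint\frac{\varphi_i(x)\varphi_j(x)p_i(y)p_j(y)}{\sum_k\varphi_k(x)p_k(y)}\,dy\,dx .$$

By Cauchy–Schwarz,

$$\int\frac{p_ip_j}{\sum_k\varphi_k(x)p_k}\,dy\ge\frac{(\int\sqrt{p_ip_j})^2}{F(x)}\ge\frac{1-d_H^2(p_i,p_j)}{F(x)}.$$

Hence

$$R^*(\theta)-R^\circ(\theta)\le\frac12\sum_{i,j}(\theta_i-\theta_j)^2d_H^2(p_i,p_j)\int\frac{\varphi_i\varphi_j}F .\tag{A.9}$$

In this proof $a$ and $b$ denote integers. Put

$$C_a\equiv\{k:\theta_k\in[a,a+1)\},\qquad F_a\equiv\sum_{k\in C_a}\varphi_k,\qquad O_{ab}\equiv\int(F_a\wedge F_b)\le N_a\wedge N_b.$$

Fix distinct $i\in C_a$ and $j\in C_b$ with $a\le b$. We shall prove

$$d_H^2(p_i,p_j)\le M/O_{ab}.\tag{A.10}$$

*Replacing one observation.* For a density $\mu$, let $P_\mu$ be the law of $(X_k)_{k\ne i,j}$ and one independent draw from $\mu$, all in random order. Thus $p_j=P_{\varphi_i}$ and $p_i=P_{\varphi_j}$. If $\nu$ is a density and $\varphi_k\ge w_k\nu$ for all $k$, with $w_k\ge0$, then

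$$d_H^2(P_\mu,P_\nu)\le\frac8w\int\frac{\mu^2}\nu,\qquad w\equiv\sum_{k=1}^nw_k.\tag{A.11}$$

This is trivial for $w<4$. Otherwise, generate each $X_k$, $k\ne i,j$, from $\nu$ with probability $w_k$, and from the residual law otherwise. Condition on the set of indices using $\nu$, say of size $N$, and on the other observations.

By convexity and data processing, it suffices to compare $N+1$ draws from $\nu$ with a shuffle of $N$ draws from $\nu$ and one from $\mu$. The likelihood ratio is the average of $\mu/\nu$ over the $N+1$ points. So the chi-square divergence, which dominates $d_H^2$, is at most $(N+1)^{-1}\int\mu^2/\nu$. Finally,

$$E(N+1)^{-1}=\int_0^1Eu^N\,du\le\int_0^1e^{-(w-2)(1-u)}du\le2/w.$$

This proves (A.11).

*A common interval.* We next find an interval $J$ for which $u_k\equiv|J|\inf_J\varphi_k$ satisfies

$$\sum_{k\in C_a}u_k\ge cO_{ab},\qquad\sum_{k\in C_b}u_k\ge cO_{ab}.\tag{A.12}$$

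If $F_b(a)\ge F_a(a)$, take $J=[a,a+1]$. Then $u_k\ge e^{-1/2}\varphi_k(a)$ for $k\in C_a\cup C_b$, and $F_a(a)\ge cN_a$. If $F_a(b+1)\ge F_b(b+1)$, take $J=[b,b+1]$ and argue symmetrically.

In the remaining case, $F_a(x)=F_b(x)$ for some $x\in(a,b+1)$. Put $z\equiv1+\min(x-a,b+1-x)$. The bound $P\{Z>u\}\le M\varphi(u)/(2+u)$ for $u\ge-1$ gives

$$O_{ab}\le\int_x^\infty F_a+\int_{-\infty}^xF_b\le MF_a(x)/z .$$

Take $J=[x,x+1/z]$ if $z=1+x-a$, and $J=[x-1/z,x]$ otherwise. Then $\inf_J\varphi_k\ge e^{-3/2}\varphi_k(x)$ for $k\in C_a\cup C_b$, and (A.12) follows.

*Proof of (A.10).* Let $\nu_a$ be the density proportional to $\varphi(|y-a|+1)$. For $k\in C_a$ we have $\varphi_k\ge c\nu_a$ and $\int\varphi_k^2/\nu_a\le M$. So (A.11) gives $d_H^2(P_{\varphi_i},P_{\nu_a})\le M/N_a$.

Let $\mu$ be uniform on $J$ and let $\nu\equiv(\mu+\nu_a)/2$. Since $u_k\le1$, we have $\varphi_k\ge cu_k\nu$ for $k\in C_a$. Both $\int\mu^2/\nu$ and $\int\nu_a^2/\nu$ are at most 2. Two applications of (A.11), with (A.12), give $d_H^2(P_{\nu_a},P_\mu)\le M/O_{ab}$.

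The same bounds hold with $(j,b)$ in place of $(i,a)$. The triangle inequality gives (A.10).

*Summation.* Since $\int F_aF_b/F\le O_{ab}$ and $d_H^2\le2$, (A.9) and (A.10) give

$$R^*(\theta)-R^\circ(\theta)\le M\sum_{a\le b}(1+b-a)^2(O_{ab}\wedge1).$$

Splitting the line at $(a+b+1)/2$ shows that $O_{ab}\le M(N_a\vee N_b)e^{-(b-a)^2/16}$. Charge each pair to its cell with the larger count. Cell $a$ receives at most

$$M\sum_{d\ge0}(1+d)^2\min(1,N_ae^{-d^2/16})\le M\log^{3/2}(1+N_a).$$

The right side is at most $M\int_a^{a+1}\psi(F)$, because $F\ge\varphi(1)N_a$ on the cell. $\square$

PROOF OF LEMMA 5.1. The first bound follows from $\psi(u)\le u$. Put $t_0\equiv\sqrt{8\log(en)}$, so that $nP\{|Z|>t_0/2\}\le1$.

For the weak ball, the set $|x|\le t_0$ contributes at most $M\log^2(en)$. For $t\ge t_0$,

$$\int_{|x|>t}F\le(2Q/t)^p+1 .$$

Let $T\equiv\max(t_0,Q^{p/(p+1)})$. The set $|x|>T$ contributes at most $M_pT$. For $r\ge0$, the set $\max(t_0,2^{-r-1}T)<|x|\le2^{-r}T$ has length at most $2^{-r}T$ and $F$-mass at most $M_p2^{rp}T$. By concavity it contributes at most $2^{-r}T\psi(M_p2^{r(p+1)})$. These terms sum to at most $M_pT$.

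For the cube, $F$ has mass at most one outside $|x|\le A+t_0$. Since $t_0\le MA$, Jensen's inequality on this interval gives the result. $\square$

PROOF OF THEOREM 5.3. The class in (ii) lies in a cube of half-width $M_\sigma\sqrt{\log n}$. Thus (5.2) and Lemma 5.1 give the upper bounds in (i)–(iii). The lower bounds in (ii) and (iv), for exactly these classes, are Theorem 1 and Propositions 3 and 4 of Polyanskiy and Wu (2021). Three bounds remain.

*The lower bound in (i).* Put $T\equiv Q^{p/(p+1)}$ and apply Lemma 6.1 with $n'=\lfloor(3\Delta)^{-p}\min(n,T)\rfloor$. Then $|\theta_k|\le3\Delta T$, so $\|\theta\|_p^p\le T^{p+1}=Q^p$.

*The lower bound in (iii).* Let $M_2$ be a large universal constant. If $n/A\le M_2$, Lemma 6.1 with $n'=\lfloor\min(n,A)/(3\Delta)\rfloor$ gives regret at least $cn$, which suffices.

Suppose $n/A>M_2$. Part (ii) with $\sigma=1/2$ gives, for large $N$,

$$\operatorname{Reg}\big([-\sqrt{\log N},\sqrt{\log N}\,]^N\big)\ge c(\log N)^2.\tag{A.13}$$

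Put $w\equiv\sqrt{\log(n/A)}$ and $d\equiv\lfloor A/(12w)\rfloor$. If $d=0$, then (A.13) with $N=n$ suffices. Otherwise divide the coordinates into $d$ groups of nearly equal sizes $N$, so that $n/A\le N\le(n/A)^2$.

The cube in (A.13) is compact and $R^*$ is continuous. The minimax theorem therefore gives each group a prior on that cube with Bayes regret at least $cw^4$. Translate these priors by $0,12w,\dots,12(d-1)w$ and take their product. It is supported on $[-A,A]^n$, and the Bayes risks of the groups add.

Consider the separable rule that applies to $x$ the oracle rule of the group with the nearest center. It picks a wrong group only if the noise satisfies $|Z|\ge4w$, and its error is then at most $3|Z|$. So $R^*(\theta)$ exceeds the sum of the groups' ideal risks by at most

$$9nEZ^2I\{|Z|\ge4w\}\le Md.$$

The regret is thus at least $d(cw^4-M)$. For large $M_2$, this is at least a constant multiple of $Aw^3\asymp A\psi(n/A)$.

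*The upper bound in (iv).* We use three known results. In them, $G$ and $G'$ are distributions on $[-A,A]$, and $f_G\equiv\varphi*G$.

(a) From $N$ i.i.d. draws from $f_G$, one can compute $\hat G$ on $[-A,A]$ with $Ed_H^2(f_{\hat G},f_G)\le M_A\log N/(N\log\log N)$ [Chen and Wu (2026), Section 2.2].

(b) For small $\eta=d_H(f_G,f_{G'})$,

$$\int\Big(\frac{f_{G'}'}{f_{G'}}-\frac{f_G'}{f_G}\Big)^2f_G\le M_A\eta^2\frac{\log(1/\eta)}{\log\log(1/\eta)}$$

[Chen and Wu (2026), Theorem 1]. The left side is always at most $4A^2$.

(c) For $\theta\in[-A,A]^n$, the chi-square divergence of the law of the randomly permuted $X$ from $(F/n)^{\otimes n}$ is at most $M_A$ [Han and Niles-Weed (2024), Corollary 1.3].

Apply (a) to five disjoint random subsets of $\{X_k:\xi_k=1\}$ of size $\lfloor n/20\rfloor$. Let $\hat f$ be the estimate closest in $d_H$ to its second nearest neighbor among the five. If the half sample has fewer than $n/4$ points, an event of probability at most $e^{-n/8}$, put $\hat f=\varphi$.

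When three of the five estimates are within $\eta$ of $F/n$, the chosen one is within $3\eta$. Suppose first that the data are i.i.d. from $F/n$, and let $\tau$ be the bound in (a). Markov's inequality and independence give

$$P\{d_H^2(\hat f,F/n)>9t\tau\}\le10t^{-3}+e^{-n/8}.$$

Since $d_H^2\le2$, it follows that $Ed_H^4\le M_A\tau^2$. By (c) and Cauchy–Schwarz, the actual data satisfy $Ed_H^2(\hat f,F/n)\le M_A\tau$.

With $\hat s_\xi\equiv\hat f'/\hat f$, (b) now gives

$$E\int(\hat s_\xi-s)^2F\le M_A(n\tau+1)\frac{\log n}{\log\log n}\le M_A\Big(\frac{\log n}{\log\log n}\Big)^2 .$$

Apply Lemma A.2, with $\int(F\wedge1)\le M_A\sqrt{\log n}$. By Theorem 5.2, passing from $R^*$ to $R^\circ$ adds at most $M_A(\log n)^{3/2}$. $\square$
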